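# A short proof of the classification of invariant correlation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koike, Lin and Wang classified the pairs $(X,Y)$ for which $\operatorname{Corr}(g(X),g(Y))$ does not depend on $g$, both for measurable and for increasing $g$. We prove both classifications by one short argument, for arbitrary marginals. The hardest assertion is that a non-zero invariant correlation forces equal marginals unless both variables take only two values. We obtain it by comparing the roots of three quadratics in one variable. The proof also shows that restricting to increasing convex, increasing concave, or smooth strictly increasing transforms admits no further models.

## 1. The theorem

Let $X,Y$ be real random variables with finite, non-zero variances. Let $F,G$ be their distribution functions and $H$ their joint distribution function. A variable is *two-point* if its support has exactly two points. "Increasing" means non-decreasing.

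A Borel function $g:\mathbb R\to\mathbb R$ is *admissible* if $g(X)$ and $g(Y)$ have finite, non-zero variances. For $r\in[-1,1]$, write $(X,Y)\in\mathrm{IC}_r$ if
$$\operatorname{Corr}(g(X),g(Y))=r$$
for every admissible $g$. Write $(X,Y)\in\mathrm{IC}^\uparrow_r$ if this holds for every increasing admissible $g$. Either condition includes $\operatorname{Corr}(X,Y)=r$.

The classification rests on the following identity, required for all $x,y\in\mathbb R$:
$$
\frac{H(x,y)+H(y,x)}2-\frac{F(x)G(y)+F(y)G(x)}2
=r\,\bigl[F(x\wedge y)-F(x)F(y)\bigr]. \tag{1}
$$
For $r=0$, this is the definition of *quasi-independence* in [KLW]. For $F=G$, it is the definition of the *quasi-$r$-Fréchet model*:
$$
\tfrac12\bigl[H(x,y)+H(y,x)\bigr]=r\min(F(x),F(y))+(1-r)F(x)F(y).
$$

**Theorem 1** (Koike, Lin and Wang [KLW]).

**(i)** Suppose $r=0$ or $F=G$. Then the conditions $(X,Y)\in\mathrm{IC}_r$, $(X,Y)\in\mathrm{IC}_r^\uparrow$ and (1) are equivalent.

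**(ii)** Suppose $X$ and $Y$ are not both two-point. If $(X,Y)\in\mathrm{IC}_r^\uparrow$ with $r\ne0$, then $F=G$.

**(iii)** Suppose $X$ and $Y$ are both two-point, and let $r=\operatorname{Corr}(X,Y)$. Then $(X,Y)\in\mathrm{IC}_r^\uparrow$. Moreover, $(X,Y)\in\mathrm{IC}_r$ if and only if $r=0$ or the two supports coincide.

**(iv)** If $X$ or $Y$ is two-point, then quasi-independence is equivalent to independence.

This is the complete bivariate classification, given in Tables 1 and 2 of [KLW]. Part (i) contains their Theorems 1 and 3. Part (ii) contains their Theorem 2, because $\mathrm{IC}_r\subseteq\mathrm{IC}_r^\uparrow$. Together, (i) and (ii) give their Theorem 5 on increasing transforms. Adding (iii) and (iv) gives their Propositions 4 and 5. Their remaining theorem, on correlation matrices, is derived in Section 4.

## 2. Previous work and what is new

Bates, Candès, Lei, Romano and Sesia [BCLRS] showed that null conformal p-values have invariant correlation, which motivated the classification. The only earlier proof of Theorem 1 that I know is the original one, in Appendix B of [KLW]. The contribution of this note is a simpler proof.

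| Assertion | Proof in [KLW] | Proof here |
|---|---|---|
| $r\neq0$ forces $F=G$ | Five coefficient equations for a $3\times3$ table, elimination and case analysis (Lemma 4), then reductions according to the supports | Roots of a quadratic, then one identity between $F$ and $G$ |
| The same for increasing transforms | Lemmas 7–9 and a further reduction; some support cases in Lemma 9 are omitted | No extra argument |
| Invariance implies (1) | Separate arguments for $r=0$, finite support, general equal marginals and increasing transforms | One polarization |
| (1) implies invariance | Approximation by simple functions for $r=0$; Hoeffding's covariance formula for $F=G$ | One integration |

The main new step is the proof of (ii). We follow the correlation along the ray of transforms $x\mapsto g(x)+tx$, $t>0$. These transforms are increasing when $g$ is, and the leading coefficients in $t$ of the variances and the covariance do not depend on $g$. As a result, we never discretize the laws or consider how their supports interlace. The extension to smaller classes of transforms in Section 5 also appears to be new.

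Several ingredients come from [KLW]. They square the invariance identity along a one-parameter family in their Lemma 4, and they polarize with half-line indicators in the case $r=0$ of their Theorem 5. The short arguments for (iii) and for Section 4 are essentially theirs. The kernel on the right of (1) is the classical Hoeffding kernel; see [BD] for a survey.

No result from these papers is assumed. Beyond elementary algebra and integration, we use only the fact that a finite signed measure on $\mathbb R^2$ is determined by its values on the quadrants $(-\infty,x]\times(-\infty,y]$.

## 3. Proof of Theorem 1

Let $V$ be the vector space of Borel functions $g$ for which $g(X)$ and $g(Y)$ are square-integrable. Let $K\subset V$ be the convex cone of increasing functions. It contains the identity $\iota$ and the steps $e_x=\mathbf 1_{(x,\infty)}$.

Define three symmetric bilinear forms on $V$:
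$$
A(f,g)=\operatorname{Cov}(f(X),g(X)),\qquad B(f,g)=\operatorname{Cov}(f(Y),g(Y)),
$$
$$
C(f,g)=\tfrac12\bigl[\operatorname{Cov}(f(X),g(Y))+\operatorname{Cov}(g(X),f(Y))\bigr].
$$
Write $A(g)=A(g,g)$, and likewise for $B$ and $C$. Then $\mathrm{IC}_r$ says that
$$
C(g)=r\sqrt{A(g)B(g)} \tag{2}
$$
for all $g\in V$, and $\mathrm{IC}_r^\uparrow$ says the same for all $g\in K$. Indeed, both sides vanish when $g\in V$ is not admissible.

We use polarization in the following form. A symmetric bilinear form $Q$ satisfies $2Q(f,g)=Q(f+g)-Q(f)-Q(g)$. So if $Q(g)=0$ on $K$, then $Q(f,g)=0$ on $K\times K$.

### Proof of (i)

Since $r=0$ or $A=B$, equation (2) reads $C(g)=rA(g)$. Clearly $\mathrm{IC}_r$ implies $\mathrm{IC}^\uparrow_r$. If $\mathrm{IC}_r^\uparrow$ holds, polarization gives
$$C(e_x,e_y)=rA(e_x,e_y).$$
This is (1), because $\operatorname{Cov}(e_x(X),e_y(Y))=H(x,y)-F(x)G(y)$ and $A(e_x,e_y)=F(x\wedge y)-F(x)F(y)$.

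Now assume (1). Let $(X',Y')$ be an independent copy of $(X,Y)$, and let $\mathcal L$ denote the law. Then
$$
\frac{\mathcal L(X,Y)+\mathcal L(Y,X)}2-\frac{\mathcal L(X,Y')+\mathcal L(Y',X)}2
=r\,\bigl[\mathcal L(X,X)-\mathcal L(X,X')\bigr], \tag{3}
$$
because (1) says that the two sides agree on quadrants. For $g\in V$, the function $g(x)g(y)$ is integrable under all six laws by the Cauchy–Schwarz inequality. Integrating it in (3) gives $C(g)=rA(g)$, which is $\mathrm{IC}_r$. ∎

### Proof of (ii)

By symmetry, assume that the support of $Y$ has at least three points. Choose $u<v$ separating three of them, so that
$$0<G(u)<G(v)<1.$$
Put $\lambda=A(\iota)/B(\iota)>0$. Since $r\neq0$, we have $C(\iota)\ne0$.

**Step 1: $A(g)=\lambda B(g)$ for every $g\in K$.** Consider the three monic real quadratics
$$
a(t)=\frac{A(g+t\iota)}{A(\iota)},\qquad
b(t)=\frac{B(g+t\iota)}{B(\iota)},\qquad
c(t)=\frac{C(g+t\iota)}{C(\iota)}.
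$$
Applying (2) to $g+t\iota$ and to $\iota$ gives $c(t)^2=a(t)b(t)$ for all $t>0$. Hence $c^2=ab$ as polynomials.

Suppose $g(Y)$ is not almost surely an affine function of $Y$. Then $g(Y)+tY$ has positive variance for every real $t$, so $b$ has two distinct non-real roots. Both are roots of $c$. Thus $c=b$, and therefore $a=b$. Setting $t=0$ gives the claim.

Suppose instead that $g(Y)$ is almost surely affine in $Y$. The variable $e_u(Y)$ is two-point, so it is not affine in $Y$. The previous case therefore applies to $g+\varepsilon e_u$ for every $\varepsilon>0$, and we let $\varepsilon\downarrow0$.

**Step 2: $F=G$.** Polarization gives $A(e_x,e_y)=\lambda B(e_x,e_y)$, that is,
$$
F(x)\,(1-F(y))=\lambda\,G(x)\,(1-G(y))\qquad(x\le y).
$$
Taking $(x,y)=(u,v)$ shows that $F(u)>0$ and $F(v)<1$. Fixing first $y=v$ and then $x=u$, we obtain constants $\alpha,\beta$ such that
$$
F=\alpha G\ \text{ on }(-\infty,v],\qquad 1-F=\beta(1-G)\ \text{ on }[u,\infty).
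$$
Both equations hold at $u$ and at $v$. Adding them shows that $\alpha s+\beta(1-s)=1$ at the two distinct points $s=G(u)$ and $s=G(v)$. Hence $\alpha=\beta=1$, and $F=G$ everywhere. ∎

### Proof of (iii)

On each of the two supports, an admissible $g$ agrees with an affine function of non-zero slope. So $\operatorname{Corr}(g(X),g(Y))$ equals $r$ if the two slopes have the same sign, and $-r$ otherwise. The signs agree if $g$ is increasing or if the supports coincide. They are irrelevant if $r=0$.

If the supports differ, write the support of $X$ as $\{x_0,x_1\}$, with $x_0$ outside the support of $Y$. Set $g(x_0)=2x_1-x_0$ and $g(x)=x$ elsewhere. Then $g(X)=2x_1-X$ and $g(Y)=Y$ almost surely. Their correlation is $-r$, so $\mathrm{IC}_r$ forces $r=0$. ∎

### Proof of (iv)

Independence clearly implies quasi-independence. For the converse, assume by symmetry that $X$ has support $\{x_0,x_1\}$. Let $\sigma=\mathcal L(X,Y)-\mathcal L(X,Y')$. By (3) with $r=0$,
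$$\sigma(S\times T)=-\sigma(T\times S)$$
for all Borel sets $S,T$. Hence the signed measure $T\mapsto\sigma(\{x_0\}\times T)$ vanishes on $\{x_0\}$ and on every set disjoint from $\{x_0,x_1\}$. Its total mass is zero, so it vanishes on $\{x_1\}$ too. Thus the event $\{X=x_0\}$ is independent of $Y$, and so is $X$. ∎

## 4. Invariant correlation matrices

For completeness we derive Theorem 4 of [KLW], following their argument. Their assumption that the marginals are identical is not needed.

A vector $(X_1,\dots,X_d)$ has *invariant correlation matrix* $R=(r_{ij})$ if $(X_i,X_j)\in\mathrm{IC}_{r_{ij}}$ for all $i,j$. For a partition $\pi$ of $\{1,\dots,d\}$, let $\Sigma^\pi_{ij}$ equal $1$ if $i$ and $j$ share a block, and $0$ otherwise. The convex hull of the matrices $\Sigma^\pi$ is the *clique partition polytope* [GW].

**Corollary 2.** The invariant correlation matrices of vectors with continuous marginals are exactly the points of the clique partition polytope. Each is attained with standard uniform marginals.

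*Proof.* Let $R$ be the invariant correlation matrix of such a vector. By (ii) and (i), each pair $(X_i,X_j)$ satisfies (3) with $r=r_{ij}$. Evaluate (3) on the diagonal of $\mathbb R^2$. Independent continuous variables are almost surely different, so $\mathbb P(X_i=X_j)=r_{ij}$. Hence $R=\mathbb E[\Sigma^\Pi]$, where the random partition $\Pi$ groups indices with equal values. So $R$ lies in the polytope.

Conversely, any point of the polytope has the form $R=\mathbb E[\Sigma^\Pi]$ for a random partition $\Pi$. Given $\Pi$, assign independent standard uniform labels to its blocks, and let $X_i$ be the label of the block containing $i$. Then $(X_i,X_j)$ has distribution function $r_{ij}\min(x,y)+(1-r_{ij})xy$ on $[0,1]^2$, and (i) applies. ∎

## 5. Smaller classes of transforms

Section 6 of [KLW] asks whether a smaller, practically relevant class of transforms would characterize different models. Our proof rules this out for many natural classes.

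**Theorem 3.** Let $K_0\subseteq K$ contain $\iota$ and be closed under addition and under multiplication by positive scalars. Suppose every $e_x$ is the pointwise limit of a uniformly bounded sequence in the linear span of $K_0$. If $\operatorname{Corr}(g(X),g(Y))=r$ for all admissible $g\in K_0$, then $(X,Y)\in\mathrm{IC}_r^\uparrow$.

*Proof.* If both variables are two-point, apply (iii). Otherwise, repeat the proofs of (ii) and (i) with $K_0$ in place of $K$. The fact that the steps belong to the cone was used in only two ways.

First, we polarized an identity between quadratic forms and evaluated it at $(e_x,e_y)$. Such an identity on $K_0$ polarizes to $K_0\times K_0$. It extends to the span by bilinearity, and then to $(e_x,e_y)$ by bounded convergence.

Second, Step 1 used $e_u$ as a member $h$ of the cone for which $h(Y)$ is not affine in $Y$. The cone $K_0$ also has such a member. Otherwise $e_u(Y)$ would be an $L^2$ limit of elements of the closed subspace $\operatorname{span}\{1,Y\}$, and so would be affine in $Y$.

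The two proofs therefore show that $r=0$ or $F=G$, and that (1) holds. Now apply (i). ∎

Theorem 3 applies to each of the following cones:

- the increasing convex Lipschitz functions;
- the increasing concave Lipschitz functions;
- the $C^\infty$ functions $g$ with $0<\inf g'\le\sup g'<\infty$.

For the first two, approximate $e_x(s)$ by the ramps
$$
n(s-x)_+-n\bigl(s-x-\tfrac1n\bigr)_+=n\min\bigl(s,x+\tfrac1n\bigr)-n\min(s,x).
$$
The span of the third cone contains every smooth function with bounded derivative. So we may use $\varphi(n(s-x))$, where $\varphi$ is smooth, equal to $0$ on $(-\infty,0]$ and equal to $1$ on $[1,\infty)$.
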